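# Exact Spin Resistivity of Ferromagnets and Antiferromagnets at Large Interaction Range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of itinerant spins moving through an Ising lattice show a sharp resistivity peak at the transition of a ferromagnet, and no such peak in an antiferromagnet. The theories of this difference are perturbative or phenomenological. We prove it in the limit where the itinerant spins are dilute and each interacts with many lattice spins. The logarithm of the resistivity then converges to an explicit functional of the magnetization isotherm. The formula holds for films and three-dimensional crystals, at any coupling strength, and with interactions between the itinerant spins. In ferromagnets it has a cusp maximum exactly at $T_c$, below which it drops in proportion to the spontaneous magnetization. In the SC, BCC and diamond antiferromagnets it has no sharp peak at any temperature.

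*Keywords:* spin transport, magnetic resistivity, Ising model, exact results

## 1. Introduction

The resistivity of a magnetic conductor is usually anomalous at the ordering temperature. In ferromagnetic semiconductors the anomaly can be a very large peak. De Gennes and Friedel [1] related it to the susceptibility, while Fisher and Langer [2] argued that short-range correlations dominate. Haas [3] predicted a peak for ferromagnetic semiconductors and none for antiferromagnetic ones. These works, like that of Kataoka [4], treat the exchange scattering at lowest order. Disorder was later included through scaling and resistor-network arguments [5,6]. Magnetic-polaron theories [7–10] take another route and derive an activation energy from the magnetic free energy gained by a bound carrier. They assume the bound state and the activation law, and they treat the magnet approximately.

Magnin, Akabli, Diep and Harada [11] simulated interacting itinerant spins moving by Metropolis steps through an Ising film. In ferromagnets they found a sharp peak at $T_c$, which grows with the coupling and is reduced by a field. They found no peak in the SC, BCC and diamond antiferromagnets. Later simulations, reviewed in [12], show a rounded maximum in antiferromagnets. To our knowledge none of these findings has been proved.

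Here we solve the model of [11] in the limit of large interaction range and low carrier density. Only the coupling between itinerant and lattice spins is given a long range. The lattice keeps its nearest-neighbor exchange and its true critical fluctuations. The resulting formula contains a free energy of the polaron type, but trapping and the activation law are now consequences of the dynamics.

The proof uses the critical-path idea of Ambegaokar, Halperin and Langer [13] and the block decomposition of Lebowitz and Penrose [14]. The main difficulty is to show that reversed domains do not block the current, however close $T$ is to $T_c$ from below. Known coarse-graining results of this kind concern hypercubic lattices [15]. We give a direct argument that also covers films and other lattices. It rests on an inequality of Lebowitz [16], which Lebowitz and Pfister [17] used to bound the surface tension.

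Section 2 defines the model and derives the general formula. Sections 3 and 4 apply it to ferromagnets and antiferromagnets, and Section 5 concludes.

## 2. Model

### 2.1. Interactions

The sample is infinite in $d\ge2$ directions: $d=2$ for a film with two free surfaces and $d=3$ for a bulk crystal. Its lattice is connected and invariant under translations by $\mathbb Z^d$, with $\nu$ sites per cell. For a bipartite lattice we choose the cell so that translations preserve the sublattices. The lattice spins $S_j=\pm1$ have the Hamiltonian

$$\mathcal H_l=-J\sum_{\langle i,j\rangle}S_iS_j-B\sum_jS_j .$$

Put $\beta=1/T$ and

$$P(\beta,h)=\lim_{V}\frac1{|V|}\ln\sum_S\exp\Big(\beta J\sum_{\langle i,j\rangle}S_iS_j+h\sum_jS_j\Big).$$

This function is jointly convex and Lipschitz. The magnetization $M(T,B)$ is its right derivative in $h$ at $h=\beta B$. The configuration $S$ is drawn from a $\mathbb Z^d$-invariant Gibbs state and then frozen. For $J>0$ we take $B\ge0$ and the plus state. As in [11], the itinerant spins do not act back on the lattice.

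The itinerant spins all point up. They move in an open, connected, periodic set $\Omega$, such as the sample minus small spheres around the sites. Its part in one cell is $\Omega_0$. An itinerant spin at $x$ has exchange energy $-TX(x)$, where

$$X(x)=\beta I_0\sum_j\varphi(|x-j|/\ell)\,S_j,\qquad I_0>0 .$$

The profile $\varphi\ge0$ is bounded, nonincreasing, compactly supported and positive near $0$. The choice in [11] is $\ell=1$ and $\varphi(r)=e^{-r}$ for $r\le D_1$. We write

$$\int\varphi=\int_{\mathbb R^d}\varphi(|y|)\,dy,\qquad a=\beta\nu I_0\int\varphi .$$

Itinerant spins interact through a pair potential $U(r)$ that is bounded below, infinite for $r<\Delta_0$ and zero for $r>D_2$, with $\Delta_0>0$. This covers the exchange, concentration and exclusion terms of [11].

We use standard properties of Gibbs states and the Griffiths and GHS inequalities [18], together with three further results.

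**(A)** Let $\langle\cdot\rangle$ describe an Ising ferromagnet with fields $h_j\ge0$. Let $\langle\cdot\rangle'$ have the same couplings and fields $|h'_j|\le h_j$, boundary conditions being counted as fields. Then $|\langle S_j\rangle'|\le\langle S_j\rangle$ and [16]

$$\langle S_iS_j\rangle-\langle S_iS_j\rangle'\ge\big|\langle S_i\rangle\langle S_j\rangle'-\langle S_j\rangle\langle S_i\rangle'\big| .\tag{1}$$

**(B)** If $J>0$ and all sites are equivalent, then $P(\beta,0)$ is differentiable in $\beta$ everywhere, and $M(T,0)$ is continuous for $T\ne T_c$ [19, Corollaries 1 and 2]. On the square and SC lattices $M$ is also continuous at $T_c$ [20]. On any lattice, convexity and monotonicity give both properties outside a countable set of temperatures.

**(C)** For $J>0$ and $T$ slightly below $T_c$, one has $M(T,0)\ge c\,(T_c-T)^{1/2}$ [21,22].

Result (C) is stated in [22] for equivalent sites, and its proof extends to films as follows. The main inequality there, Lemma 2.6, is a finite-volume statement that needs no symmetry. Equivalence of sites serves to compare the magnetizations of different sites, and to use the same finite set in Simon's inequality at every site. A film has finitely many classes of sites. Their magnetizations are comparable by Griffiths' inequality. One takes one set per class, and defines the threshold in $\beta$ as the smallest over the classes. Only the constant $c$ changes.

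### 2.2. Dynamics and resistivity

Each itinerant spin attempts steps at rate one. The step density $q$ is symmetric, vanishes beyond a length $r_0$, and is bounded below near $0$. A step that leaves $\Omega$ is rejected, and any other step is accepted by the Metropolis rule.

Given $S$, the set $\eta$ of itinerant spins is in equilibrium at a fugacity $z$. The weight for adding one at $x$ is

$$w(x)=z\exp\Big(X(x)-\beta\sum_{y\in\eta}U(|x-y|)\Big)\le Cze^{X(x)},$$

where the bound comes from the hard core. Equilibrium means [23] that for every $f\ge0$,

$$\mathbb E\sum_{x\in\eta}f(x,\eta\setminus x,S)=\mathbb E\int_\Omega f(x,\eta,S)\,w(x)\,dx.\tag{2}$$

We take any $\mathbb Z^d$-invariant joint law of $(S,\eta)$ with this property. The density is $n=\mathbb E|\eta\cap\Omega_0|$.

We define the conductivity $\sigma$ for a weak electric field along $x_1$ by the Green–Kubo formula in its usual variational form [24]:

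$$\sigma=\frac\beta2\inf_u\mathcal E(u),\qquad 
\mathcal E(u)=\mathbb E\int_{\Omega_0}\!dx\int_\Omega\!dy\;q(y-x)\min\{w(x),w(y)\}\,[u(y)-u(x)]^2 .\tag{3}$$

Here $u(x)=x_1+\Gamma(S,\eta\cup x)-\Gamma(S,\eta)$, and $\Gamma$ is the formal sum of all translates of a bounded local function. Thus $u-x_1$ is bounded and stationary. The resistivity is $R=1/\sigma$.

### 2.3. Method

Define

$$W(t)=\beta\nu\int_{\mathbb R^d}dy\int_0^{tI_0\varphi(|y|)}\big[M(T,B+B')-M(T,B)\big]\,dB' .\tag{4}$$

**Theorem 1.** *Let $\ell\to\infty$ with density $n=\exp[-(s+o(1))\ell^d]$, where $s>0$. Assume one of the following:*

*(a) $P(\beta,\cdot)$ is differentiable at $\beta B$;*

*(b) $J>0$, $B=0$, and $M(\cdot,0)$ is positive and continuous at $T$.*

*Then*

$$\lim_{\ell\to\infty}\frac{\ln R}{\ell^d}=\Phi(T,B):=\min_{0<t\le1}\frac{s+W(t)}{t}.\tag{5}$$

*The limit is the same if the temperature depends on $\ell$ and tends to $T$.*

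It is useful to rewrite (5). Set

$$\Lambda(t)=\nu\int\big[P(\beta,\beta B+t\beta I_0\varphi)-P(\beta,\beta B)\big]\,dy=W(t)+taM .$$

Then

$$\Phi=G-aM,\qquad G=\min_{0<t\le1}\frac{s+\Lambda(t)}t.\tag{6}$$

Since $0\le W(t)\le2at$, we have $s\le\Phi\le s+2a$, and every minimizer satisfies $t\ge s/(s+2a)$. It follows that $G$ is locally Lipschitz in $\beta$.

The proof first determines the fugacity. It then shows that the regions where $X$ is far from $aM\ell^d$ form small clusters, which neither carry nor block the current. Constants $c,C$ do not depend on $\ell$. We write $\beta_\ell\to\beta$ for the actual inverse temperature, while $a$, $M$, $\Lambda$ and $G$ refer to $\beta$.

The profile $\varphi$ is a superposition of indicators of balls, and a shell of width $k\le\ell$ and radius $O(\ell)$ contains $O((1+k)\ell^{d-1})$ sites. Hence

$$|X(x)-X(y)|\le C\ell^{d-1}(1+|x-y|),\tag{7}$$

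$$\sum_j\varphi(|x-j|/\ell)\,c_j=\nu\bar c\,\ell^d\int\varphi+O(\ell^{d-1})\tag{8}$$

for any bounded periodic $c_j$ with cell average $\bar c$.

**Lemma 1.** *Let $|t|\le1$, let $x^1,\dots,x^N$ be any points, and put $h_j=t\beta_\ell I_0\sum_\alpha\varphi(|x^\alpha-j|/\ell)$. Then*

$$\ln\mathbb E\,e^{t\sum_\alpha X(x^\alpha)}=\sum_j\big[P(\beta_\ell,\beta_\ell B+h_j)-P(\beta_\ell,\beta_\ell B)\big]+O(N\ell^{d-1/2}).$$

*Proof.* Tile the sample by cubes of $k^d$ cells, with $k\le\ell$. The cubes meeting the support of $h$ contain $O(N\ell^d)$ sites. Delete all bonds leaving each of these cubes. This makes them independent and changes the probability of each configuration on them by a factor $\exp O(N\ell^d/k)$.

Replacing $h$ by a constant on each cube changes the exponent by $O(Nk\ell^{d-1})$, by the shell estimate. The pressure $P_k$ of a free cube differs from $P$ by $O(1/k)$, uniformly in the field. Take $k=\lceil\sqrt\ell\rceil$. ∎

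**Lemma 2.** *The fugacity is $z=\exp[-(G+o(1))\ell^d]$.*

*Proof.* Put $Y=z\int_{\Omega_0}e^X$. By (2) and the hard core, $n\le C\,\mathbb E\min(1,Y)$.

For the converse, let $\Omega_1$ be the union of the cells within distance $D_2$ of $\Omega_0$, and condition on $S$. If $\Omega_1$ is empty with probability at least $1/2$, then (2) shows that it contains at least $Y/2$ spins on average. Otherwise it contains at least $1/2$ on average. By stationarity, $n\ge c\,\mathbb E\min(1,Y)$. With (7), for a fixed $x\in\Omega_0$,

$$\ln n=\ln\mathbb E\min(1,ze^{X(x)})+O(\ell^{d-1}).$$

Now take $z=e^{\zeta\ell^d}$, and decouple the cubes as in Lemma 1 with $k$ fixed. The logarithmic moment generating function of $X(x)$, divided by $\ell^d$, then tends to a smooth function $\Lambda_k$. It is defined like $\Lambda$, with $P_k$ in place of $P$. Let $\Lambda_k^*$ be its Legendre transform. The Gärtner–Ellis theorem, Varadhan's lemma [25] and the minimax theorem give, for the decoupled measure,

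$$\ell^{-d}\ln\mathbb E\min(1,ze^{X(x)})\to\sup_\xi\big[\min(0,\zeta+\xi)-\Lambda_k^*(\xi)\big]=\min_{0\le t\le1}[t\zeta+\Lambda_k(t)].$$

The decoupling error and $\Lambda_k-\Lambda$ are both $O(1/k)$. The limit for the true measure is therefore $\min_{0\le t\le1}[t\zeta+\Lambda(t)]$. By (6), this is below, equal to, or above $-s$ according as $\zeta$ is below, equal to, or above $-G$. The lemma follows because $\mathbb E\min(1,ze^X)$ increases with $z$. ∎

This also shows that $z=e^{-G\ell^d}$ produces the density assumed in Theorem 1.

**Blocks.** Fix $0<\delta<s/4$. Divide the sample into blocks of side $b=\lfloor\varepsilon\ell\rfloor$, labeled by $v\in\mathbb Z^d$, with centers $x_v$. By (7), we can fix $\varepsilon$ so that $X$ varies by at most $\delta\ell^d$ in a block for large $\ell$. From now on constants may depend on $\delta$ and $\varepsilon$. We call a block

i) a *well* if $X(x_v)>(aM+\delta)\ell^d$;

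ii) a *barrier* if $X(x_v)<(aM-\delta)\ell^d$;

iii) *occupied* if it is neither of these and contains an itinerant spin.

Blocks of these three kinds are *bad*, and the others are *good*. Distances between labels are measured in the maximum norm. A finite set $A\subset\mathbb Z^d$ is *sparse* if, for each $k\ge0$, every set of diameter at most $10^k$ contains at most $2^k$ points of $A$.

**Lemma 3.** *Let $A$ be sparse and $\psi_j=\sum_{v\in A}\varphi(|x_v-j|/\ell)$. Every finitely supported $f\ge0$ on the lattice satisfies*

$$\sum_j\psi_jf_j\le C\ell\sum_{\langle i,j\rangle}|f_i-f_j| ,$$

*with $C$ independent of $A$.*

*Proof.* Fix $v\in A$. Let $Q_k$ be the cube centered at $x_v$ with side $L_k=C10^k\ell$, where $Q_0$ contains the range of the interaction. Let $\bar f_k$ be the mean of $f$ on $Q_k$, so that $\bar f_k\to0$.

Join each pair of sites of $Q_{k+1}$ by a lattice path that follows the coordinate directions in order, up to a bounded distance. Each bond is used $O(L_k^{d+1})$ times. Averaging over the pairs gives

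$$|\bar f_k-\bar f_{k+1}|\le CL_k^{1-d}\sum_{\langle i,j\rangle\subset Q_{k+2}}|f_i-f_j| .$$

Summing over $k$, we obtain

$$\sum_j\varphi(|x_v-j|/\ell)f_j\le C\ell^d\bar f_0\le C\ell\sum_{k\ge0}10^{-k(d-1)}\sum_{\langle i,j\rangle\subset Q_{k+2}}|f_i-f_j| .$$

Now sum over $v$. By sparseness, a given bond lies in $Q_{k+2}$ for at most $C2^k$ values of $v$. The series $\sum_k2^k10^{-k(d-1)}$ converges because $d\ge2$. ∎

**Lemma 4.** *There are numbers $\kappa_\ell\to0$ such that, for every sparse $A$, the probability that all blocks of $A$ are bad is at most $\kappa_\ell^{|A|}$.*

*Proof.* At least a third of the blocks would be of one kind. There are $2^{|A|}$ subsets of $A$, all sparse, so it suffices to treat each kind separately. Note that $\psi_j\le C$.

*Occupied blocks.* Condition on $S$ and apply (2) once per block. Each block contributes at most $Cb^dze^{(aM+2\delta)\ell^d}$. This tends to zero by Lemma 2, since $G-aM\ge s$.

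*Wells.* By convexity and continuity of $P$, there is $h_0>0$ such that, for large $\ell$ and $0\le h\le h_0$,

$$P(\beta_\ell,\beta_\ell B+h)-P(\beta_\ell,\beta_\ell B)\le\Big(M+\frac\delta{2a}\Big)h .$$

Fix $t>0$ so small that all $h_j\le h_0$ in Lemma 1. Markov's inequality and (8) bound the probability by $\exp[-t(\delta/2-o(1))\ell^d|A|]$.

*Barriers, case (a).* The left derivative of $P$ also equals $M$, so the same argument applies with $t<0$.

*Barriers, case (b).* A fixed negative field would now reverse the magnetization. We use instead a field of order $1/\ell$, and vary the temperature along with it.

By continuity, choose $\beta'<\beta$ with spontaneous magnetization $M'>0$ and $M'\ge M-\delta/(4a)$. Let $m'_j$ be the site magnetizations of the plus state at $\beta'$. They are periodic and positive, so $\mu=\min_jm'_j>0$.

In a large finite volume with plus boundary conditions, define for $\tilde\beta\ge\beta'$ and $\lambda\ge0$

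$$Z_\pm=\sum_S\exp\Big(\tilde\beta J\sum_{\langle i,j\rangle}S_iS_j\pm\lambda\sum_j\psi_jS_j\Big),\qquad F(\tilde\beta,\lambda)=\ln\frac{Z_+}{Z_-}.$$

Let $\langle\cdot\rangle_\pm$ be the corresponding averages and $r_j=\langle S_j\rangle_-/\langle S_j\rangle_+$. Then $|r_j|\le1$, and $r_j=1$ outside the volume. Griffiths' inequality gives $\langle S_j\rangle_+\ge m'_j$. From (1),

$$\partial_{\tilde\beta}F\ge J\mu^2\sum_{\langle i,j\rangle}|r_i-r_j| .$$

On the other hand,

$$\partial_\lambda F=\sum_j\psi_j\langle S_j\rangle_+(1+r_j)\ge2\sum_j\psi_jm'_j-\sum_j\psi_j(1-r_j).$$

Lemma 3 with $f=1-r$ combines these into

$$\partial_\lambda F+C_1\ell\,\partial_{\tilde\beta}F\ge2\sum_j\psi_jm'_j .\tag{9}$$

Put $\lambda=(\beta_\ell-\beta')/(C_1\ell)$ and integrate (9) along the segment from $(\beta',0)$ to $(\beta_\ell,\lambda)$. Since $F(\beta',0)=0$, we get $F(\beta_\ell,\lambda)\ge2\lambda\sum_j\psi_jm'_j$.

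Let $m''_j$ be the site magnetizations at $\beta_\ell$ in the uniform field $h=\lambda\max_j\psi_j=O(1/\ell)$. By convexity of $P$, their cell average is at most $M+o(1)$. By Griffiths' inequality, $\mathbb E\,e^{\lambda\sum\psi_jS_j}\le e^{\lambda\sum\psi_jm''_j}$. Letting the volume grow and using (8), we find

$$\ln\mathbb E\,e^{-\lambda\sum\psi_jS_j}\le-\lambda\sum_j\psi_j(2m'_j-m''_j)\le-\lambda|A|\,\nu\ell^d\Big(M-\frac\delta{2a}-o(1)\Big)\int\varphi .$$

If all blocks of $A$ are barriers, then $\sum\psi_jS_j\le|A|\nu\ell^d\,(M-\delta/a+o(1))\int\varphi$. By Markov's inequality, this has probability at most $\exp(-c\ell^{d-1}|A|)$. ∎

Two blocks *touch* if their labels are at distance one. A *bad cluster* is a maximal set of bad blocks connected by touching. The next lemma uses the binary-tree construction of Sznitman and Ráth [26].

**Lemma 5.** *A given block is bad with probability at most $\kappa_\ell$. Its bad cluster reaches distance $2\cdot10^k$ with probability at most $(41^{2d}\kappa_\ell)^{2^k}$.*

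*Proof.* The first claim is Lemma 4 for one block. For the second, let the block be $0$. Call $v\in10^j\mathbb Z^d$ a node of level $j$ if the cluster has a point within $10^j/2$ of $v$ and another at distance at least $2\cdot10^j$. On the event considered, $0$ is a node of level $k$.

For a node $v$ of level $j\ge1$, the cluster has points at distances exactly $10^j$ and $2\cdot10^j$ from $v$. Rounding them to $10^{j-1}\mathbb Z^d$ gives two nodes of level $j-1$. They lie within $2\cdot10^j$ of $v$ and are at least $9\cdot10^{j-1}$ apart. There are at most $41^{2d}$ possible pairs.

Iterating gives $2^k$ leaves of level $0$, all in the cluster. The descendants of a node of level $j-1$ stay within $2.5\cdot10^{j-1}$ of it. Leaves that split at level $j$ are thus at least $4\cdot10^{j-1}$ apart, so the leaves form a sparse set. There are at most $41^{2d\,2^k}$ such trees, and Lemma 4 applies to each. ∎

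For large $\ell$, the radius of the cluster therefore exceeds $r$ with probability at most $C\exp(-cr^{0.3})$, and its moments tend to zero.

**Proof of Theorem 1.** We show that

$$c\,ze^{(aM-2\delta)\ell^d}\le\sigma\le Cb^2\,ze^{(aM+2\delta)\ell^d}.\tag{10}$$

Since $\delta$ is arbitrary, Lemma 2 and (6) then give (5).

*Upper bound.* Set $u=bv_1$ on each block $v$ that is not a well. On each cluster of touching wells, set $u=b\min v_1$, the minimum being over the cluster.

For $b>r_0$, steps from a well to a well contribute nothing to (3). Any other step has an endpoint outside the wells, so $\min\{w(x),w(y)\}\le Cze^{(aM+2\delta)\ell^d}$. Its increment of $u$ is at most $b$ times one plus the diameter of the cluster involved, if any. By Lemma 5, the mean energy per cell is at most the right side of (10).

Average $u$ over the $b^d$ positions of the block grid. This makes $u-x_1$ stationary and, by convexity, does not increase the energy. The function $u-x_1$ depends only on $x$ and $S$, and is square integrable. Approximate it in mean square by bounded local stationary functions $f(x,S)$, and take $\Gamma=\sum_{x\in\eta}f(x,S)$. The energies converge because $w$ is bounded at fixed $\ell$.

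*Lower bound.* Let $u$ be admissible in (3). Since $\Omega$ is open and connected, a small ball $O\subset\Omega_0$ can be joined to each translate $O+e_i$ by a finite chain of balls in $\Omega$, with $q\ge c$ between consecutive balls. Let $\bar u(v)$ be the mean of $u$ over the copy of $O$ in the central cell of block $v$.

For a nearest-neighbor edge $e=\{v,v'\}$ of the block lattice, put $\gamma(e)=|\bar u(v)-\bar u(v')|$ if both blocks are good, and $\gamma(e)=0$ otherwise. The two balls are joined by $b$ copies of the chain. For large $\ell$, these copies and their $D_2$-neighborhoods in $\Omega$ lie in the two blocks. If both blocks are good, then $w\ge ze^{(aM-2\delta)\ell^d}$ along the chain. The Cauchy–Schwarz inequality and stationarity give

$$\mathbb E\,\gamma(e)^2\le Cb^2z^{-1}e^{-(aM-2\delta)\ell^d}\,\mathcal E(u).\tag{11}$$

Now work in the plane of blocks spanned by $e_1,e_2$, with clusters taken in that plane. If $0$ is bad or enclosed by a bad cluster, then some block $ie_1$ with $i\ge0$ is bad and its cluster reaches distance $i$. By Lemma 5 this has probability $o(1)$. So for any $L$, with probability at least $1/2$, neither $0$ nor $Le_1$ is bad or enclosed.

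On this event, follow the segment from $0$ to $Le_1$. On meeting a bad cluster, go around its outer boundary to the block just after the cluster's last point on the segment. This boundary consists of good blocks and is nearest-neighbor connected [27]. We obtain a good path, whose edges lie on the segment or touch a cluster meeting it. Call the set of all such edges $\Pi$. Lemma 5 gives $\sum_e\mathbb P(e\in\Pi)^{1/2}\le CL$. Hence, for large $L$,

$$\tfrac12\big(Lb-2\sup|u-x_1|\big)\le\mathbb E\sum_{e\in\Pi}\gamma(e)\le CL\max_e\big(\mathbb E\,\gamma(e)^2\big)^{1/2}.$$

Letting $L\to\infty$ gives $\max_e\mathbb E\gamma(e)^2\ge cb^2$. With (11), this proves the lower bound. ∎

## 3. Results on Ferromagnetic Films and Crystals

Let $J>0$. Condition (a) holds for $B>0$, and for $B=0$ when $T>T_c$. By (B), condition (b) holds at every $T<T_c$ on the square, SC, BCC, FCC and diamond lattices. In films it holds outside a countable set of temperatures.

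We say that a function has a *sharp peak* at $T_0$ if, for nearby $T\neq T_0$, it lies below its upper limit at $T_0$ by at least $c|T-T_0|$.

**Theorem 2.** *Let $B=0$. For every $I_0>0$ and $s>0$, $\Phi$ has a sharp peak at $T_c$. More precisely, put $\Phi^*=\Phi(T_c+,0)$. Then $\Phi$ is strictly decreasing on $T>T_c$, with $\Phi^*-\Phi\ge c(T-T_c)$ near $T_c$, and*

$$\Phi^*-\Phi(T,0)=(1+o(1))\,\frac{\nu I_0\int\varphi}{T_c}\,M(T,0)\qquad\text{as }T\uparrow T_c .\tag{12}$$

*Proof.* Let $\beta'<\beta<\beta_c$. The spontaneous magnetization vanishes there, and the magnetization in a field increases with $\beta$. So (4) gives $W_{\beta'}(t)\le(\beta'/\beta)W_\beta(t)$. Using a minimizer $t$ for $\beta$ as a trial value for $\beta'$, we get

$$\Phi(\beta')\le\Phi(\beta)-\Big(1-\frac{\beta'}\beta\Big)\frac{W_\beta(t)}t .$$

Since $t\ge s/(s+2a)$ and $M(T,B')\ge\tanh\beta B'$, the last factor is positive, uniformly for $\beta$ near $\beta_c$. This proves the claims for $T>T_c$.

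Above $T_c$ we have $\Phi=G$, so $\Phi^*=G(\beta_c)$. Below $T_c$, the Lipschitz property of $G$ and (6) give

$$\Phi^*-\Phi=aM(T,0)+O(T_c-T).$$

By (C), the first term dominates. ∎

We draw some consequences.

i) The peak is present at large finite $\ell$. Arbitrarily close to $T_c$ there are temperatures $T_-<T_c<T_0<T_+$ for which both ratios $R(T_0)/R(T_\pm)$ grow at least as $e^{c\ell^d}$.

ii) On the square and SC lattices, Theorem 1 holds along every convergent sequence of temperatures, so the convergence is locally uniform. The position of the maximum of $R$ in a small fixed window around $T_c$ therefore tends to $T_c$.

iii) The peak is asymmetric. Its slope is finite above $T_c$ and infinite below. By (12), the drop has the critical exponent of the order parameter, which is $1/8$ on the square lattice [20].

iv) For $s\ge2a$ the minimum in (5) is at $t=1$, because $tW'(t)-W(t)\le2a$. Then $\Phi=s+W(1)$. For $T>T_c$ and $I_0\to0$ this gives

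$$\Phi-s\simeq\tfrac12\beta\nu\chi(T)I_0^2\int\varphi^2 ,$$

where $\chi=\partial M/\partial B$. The susceptibility thus appears as in [1], but in the logarithm of the resistivity.

v) At $T_c$ this quadratic law fails. On the SC lattice $M(T_c,B)\ge cB^{1/3}$ [21], so $\Phi^*-s\ge cI_0^{4/3}$ for small $I_0$. On the square lattice $M(T_c,B)\asymp B^{1/15}$ [28], so $\Phi^*-s\asymp I_0^{16/15}$.

vi) By (4) and (5), $\Phi$ increases with $I_0$, as the peak does in [11]. It does not depend on $U$ or on the step distribution.

### 3.1. Effect of a magnetic field

By the GHS inequality, $M$ is concave on $B\ge0$. The integrand of (4) is therefore nonincreasing in $B$, and so is $\Phi$. This holds at every temperature, and $\Phi\to s$ as $B\to\infty$.

The same inequality gives $\partial_\beta M\le C\,\partial_BM\le C/B$, locally uniformly in $T$. Hence $\Phi=G-aM$ is locally Lipschitz in $T$ for $B>0$. Any positive field removes the infinite slope in (12), and a strong field removes the anomaly altogether.

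## 4. Results on Antiferromagnetic Films and Crystals

Let $J<0$ and $B=0$. Assume that the lattice is bipartite and has an isometry exchanging its sublattices. Examples are the SC, BCC and diamond crystals and SC (001) films. Reversing one sublattice shows that $P(\beta,0)$ is the same as for the ferromagnet.

**Theorem 3.** *Suppose that $P(\beta,0)$ is differentiable at $\beta=1/T$, that is, the lattice has no latent heat at $T$. Then $M(T,0)=0$, Theorem 1 applies, and $\Phi$ has no sharp peak at $T$. For the SC, BCC and diamond crystals this holds at every temperature, including the Néel temperature.*

*Proof.* The first step follows Lebowitz [16]. Some invariant zero-field Gibbs state has magnetization $M(T,0)$. Reversing one sublattice turns it into an invariant Gibbs state $\langle\cdot\rangle'$ of the ferromagnet, which we compare with the plus state $\langle\cdot\rangle$.

Differentiability forces the two states to have the same energy per cell. Both sides of (1) therefore vanish on every bond. It follows that $\langle S_j\rangle'=\theta\langle S_j\rangle$ with $\theta$ independent of $j$. This is also true when the plus magnetization vanishes, by (A). By symmetry, the plus state has equal magnetizations on the two sublattices. Undoing the reversal gives $M(T,0)=0$.

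Since $P$ is even in $h$, condition (a) holds and $\Phi=G$. This is so outside a countable set of temperatures, and $\Phi\le G$ everywhere. As $G$ is continuous, it suffices to show that $G$ has no sharp peak at $T$.

The pressure is strictly convex in $h$ [29], so $\Lambda$ is strictly convex. The nonnegative function $s+\Lambda(t)-Gt$ then has only one zero in $(0,1]$, and the minimizer in (6) is unique.

Let $t_\pm$ be the minimizers at $\beta_\pm=\beta\pm\epsilon$. By uniqueness and compactness, $t_+-t_-\to0$ as $\epsilon\to0$. Put

$$t=\frac{\beta_+t_++\beta_-t_-}{2\beta}=\frac{t_++t_-}2+o(\epsilon),$$

which lies in $(0,1]$. Apply joint convexity to the term $P(\beta,t\beta I_0\varphi)$ of $\Lambda$, and differentiability to the term $P(\beta,0)$. Integrating over the support of $\varphi$ gives

$$t\,G(\beta)\le s+\Lambda_\beta(t)\le\tfrac12\big[t_+G(\beta_+)+t_-G(\beta_-)\big]+o(\epsilon).$$

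Since $t$ stays away from zero, $\max_\pm G(\beta_\pm)\ge G(\beta)-o(\epsilon)$. This excludes a sharp peak. The last claim follows from (B). ∎

### 4.1. Discussion

Equation (6) explains the difference between the two kinds of order. The term $G$ measures the depth of the chemical potential, which is set by rare, strongly magnetized wells. It is built from free energies, so its slope stays finite through the transition. The term $aM$ measures the depth of the typical regions, through which the current must pass.

In a ferromagnet the typical regions deepen with infinite slope below $T_c$. Escape from the wells becomes much easier, and the resistivity falls abruptly. Staggered order does not shift this level, so the antiferromagnet has no such drop.

Theorem 3 allows a rounded maximum, as seen in the simulations reviewed in [12]. The role of the wells agrees with the trajectory recorded in [11] at the peak temperature, where the itinerant spin remains in a small region.

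## 5. Conclusion

We have obtained the resistivity of the model of [11] in closed form at large interaction range and low density. The formula needs only the magnetization isotherm, and involves no expansion in the coupling and no approximation of the lattice correlations. In this limit it proves the sharp ferromagnetic peak, its growth with the coupling, its suppression by a field, and its absence in the SC, BCC and diamond antiferromagnets. It also places the peak exactly at $T_c$ and determines the exponent and amplitude of the drop below it.

The results concern the leading order of $\ln R$, in linear response and for a frozen lattice. They do not cover the values simulated in [11], where the range is one cell and the density is one spin per cell. A proof at short range or at fixed density remains open.

## References

[1] P. G. de Gennes, J. Friedel, J. Phys. Chem. Solids 4 (1958) 71.

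[2] M. E. Fisher, J. S. Langer, Phys. Rev. Lett. 20 (1968) 665.

[3] C. Haas, Phys. Rev. 168 (1968) 531.

[4] M. Kataoka, Phys. Rev. B 63 (2001) 134435.

[5] G. Zaránd, C. P. Moca, B. Jankó, Phys. Rev. Lett. 94 (2005) 247202.

[6] C. Timm, M. E. Raikh, F. von Oppen, Phys. Rev. Lett. 94 (2005) 036602.

[7] T. Kasuya, A. Yanase, Rev. Mod. Phys. 40 (1968) 684.

[8] T. Dietl, J. Spałek, Phys. Rev. Lett. 48 (1982) 355.

[9] E. L. Nagaev, arXiv:cond-mat/0202126.

[10] A. Kaminski, S. Das Sarma, arXiv:cond-mat/0307294.

[11] Y. Magnin, K. Akabli, H. T. Diep, I. Harada, Comput. Mater. Sci. 49 (2010) S204; arXiv:0910.4619.

[12] D.-T. Hoang, H. T. Diep, arXiv:2301.02689.

[13] V. Ambegaokar, B. I. Halperin, J. S. Langer, Phys. Rev. B 4 (1971) 2612.

[14] J. L. Lebowitz, O. Penrose, J. Math. Phys. 7 (1966) 98.

[15] A. Pisztora, Probab. Theory Relat. Fields 104 (1996) 427; T. Bodineau, ibid. 132 (2005) 83.

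[16] J. L. Lebowitz, J. Stat. Phys. 16 (1977) 463.

[17] J. L. Lebowitz, C.-E. Pfister, Phys. Rev. Lett. 46 (1981) 1031.

[18] S. Friedli, Y. Velenik, *Statistical Mechanics of Lattice Systems*, Cambridge University Press, 2017.

[19] A. Raoufi, Ann. Probab. 48 (2020) 760; arXiv:1710.07608.

[20] C. N. Yang, Phys. Rev. 85 (1952) 808; M. Aizenman, H. Duminil-Copin, V. Sidoravicius, Commun. Math. Phys. 334 (2015) 719.

[21] M. Aizenman, D. J. Barsky, R. Fernández, J. Stat. Phys. 47 (1987) 343.

[22] H. Duminil-Copin, V. Tassion, Commun. Math. Phys. 343 (2016) 725; corrected version, arXiv:1502.03050.

[23] X. X. Nguyen, H. Zessin, Math. Nachr. 88 (1979) 105.

[24] H. Spohn, *Large Scale Dynamics of Interacting Particles*, Springer, 1991, Part II, Ch. 2; for random potentials, J. Quastel, Ann. Probab. 34 (2006) 1990.

[25] A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998, Theorems 2.3.6 and 4.3.1.

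[26] A.-S. Sznitman, Invent. Math. 187 (2012) 645; B. Ráth, Electron. Commun. Probab. 20 (2015), no. 3.

[27] Á. Timár, Proc. Amer. Math. Soc. 141 (2013) 475.

[28] F. Camia, C. Garban, C. M. Newman, Probab. Theory Relat. Fields 160 (2014) 175.

[29] R. B. Griffiths, D. Ruelle, Commun. Math. Phys. 23 (1971) 169.
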